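\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{Defi}[theo]{Definition}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}

\title{Lagrangian webs and the Lefschetz standard conjecture in degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Let $X$ be a smooth projective variety whose holomorphic $2$-forms are the multiples of one generically nondegenerate form. We prove the Lefschetz standard conjecture for $H^2(X)$ as soon as a very general point of $X$ lies on two Lagrangian subvarieties. The variety need not be hyper-K\"ahler, and its dimension and Picard number are arbitrary. The proof rests on an algebraic integrability theorem for webs of Lagrangian subvarieties. We also treat coverings by Lagrangian subvarieties with simple Albanese variety, with no assumption on $h^{2,0}$.
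\end{abstract}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $N$, with an ample class $h$. The Lefschetz standard conjecture in degree $2$ \cite{kleiman} predicts that the inverse of
$$h^{N-2}\cup: H^2(X,\Q)\rightarrow H^{2N-2}(X,\Q)$$
is induced by a codimension $2$ cycle on $X\times X$. It can be restated in terms of holomorphic forms.

\begin{Defi}
A holomorphic $2$-form on $X$ is \emph{of surface type} if it is a finite sum of forms $[Z]^*\omega$, where $\omega$ is a holomorphic $2$-form on a smooth projective surface $\Sigma$ and $Z\in\CH^2(X\times\Sigma)$.
\end{Defi}

By a result of Charles \cite{charles}, see also \cite[Proposition 1.1]{voisin}, the conjecture holds for $H^2(X)$ if and only if all holomorphic $2$-forms on $X$ are of surface type.

Suppose that $N=2n$ and that $\sigma\in H^{2,0}(X)$ is generically nondegenerate. We call \emph{Lagrangian} an irreducible subvariety of dimension $n$ on whose smooth locus $\sigma$ vanishes.

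\begin{Defi}\label{defcov}
A \emph{Lagrangian covering} of $X$ consists of surjective morphisms of connected smooth projective varieties
$$B\stackrel{\pi}{\longleftarrow}L\stackrel{\Phi}{\longrightarrow}X,\qquad \dim B=n,\quad \dim L=2n,$$
such that $\Phi$ maps the general fibers $L_b$ of $\pi$ birationally onto pairwise distinct Lagrangian subvarieties. It is \emph{big} if $\Phi_*\pi^*H$ is big for an ample divisor $H$ on $B$.
\end{Defi}

Any family of Lagrangian subvarieties sweeping out $X$ gives such a covering, by taking hyperplane sections of its base. If $\rho(X)=1$, every covering is big. O'Grady conjectured that projective hyper-K\"ahler manifolds always have Lagrangian coverings.

Voisin \cite{voisin} proposed to deduce the Lefschetz standard conjecture in degree $2$ for a hyper-K\"ahler manifold from the existence of a Lagrangian covering. She did so for fourfolds of Picard number $1$ which are very general in moduli and, assuming the SYZ conjecture, for Lagrangian fibrations with $\rho=2$. Her argument for fourfolds depends on the structure of $H^4$, and the higher dimensional case was left open.

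The SYZ conjecture has since been proved \cite{EM}, \cite{OAI}. The Lefschetz standard conjecture is now known in all degrees for the deformation types $K3^{[n]}$ \cite{CM} and OG10 \cite{HS}. It is also known for the generalized Kummer type, by work of Foster \cite{foster} and of Donovan, Wang and Zhang (see \cite{WW}), and for certain Lagrangian fibrations \cite{ACLS}. The results on whole deformation types are obtained by transporting special sheaves along twistor lines.

We show here that the implication sought in \cite{voisin} is a fact of birational geometry, for which no hyper-K\"ahler structure is needed.

\begin{theo}\label{theomain}
Let $X$ be a smooth projective variety of dimension $2n$. Let $T\subset H^2(X,\Q)$ be an irreducible Hodge substructure which occurs with multiplicity one, and let $\sigma\in T^{2,0}$ be generically nondegenerate. Assume that a very general point of $X$ lies on two distinct Lagrangian subvarieties. Then all forms in $T^{2,0}$ are of surface type.

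In particular, if $h^{2,0}(X)=1$ and $X$ has a Lagrangian covering with $\deg\Phi\geq2$, then $X$ satisfies the Lefschetz standard conjecture in degree $2$.
\end{theo}

The variety $X$ may be of general type, or a resolution of a singular primitive symplectic variety with any second Betti number. The Lagrangian subvarieties may have arbitrary singularities. Our second result requires no hypothesis on the Hodge structure, and it allows $\Phi$ to be birational.

\begin{theo}\label{theosimple}
Let $\sigma$ be a generically nondegenerate holomorphic $2$-form on a smooth projective variety $X$ with a Lagrangian covering. Then $\sigma$ is of surface type in each of the following cases.
\begin{enumerate}
\item The geometric generic fiber of $\pi$ has simple Albanese variety, and either $\deg\Phi\geq2$ or the covering is big.
\item $\dim X=4$, $\deg\Phi=1$ and the covering is big.
\end{enumerate}
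\end{theo}

\begin{coro}\label{corohk}
A projective hyper-K\"ahler manifold $X$ satisfies the Lefschetz standard conjecture in degree $2$ under any of the following assumptions.
\begin{enumerate}
\item $X$ has a Lagrangian covering with $\deg\Phi\geq 2$.
\item $X$ has a Lagrangian covering whose geometric generic fiber has simple Albanese variety.
\item $X$ has a Lagrangian covering and $\dim X=4$.
\item $X$ contains a smooth Lagrangian subvariety with globally generated normal bundle.
\end{enumerate}
\end{coro}

Thus the conditions on the Picard number and on the moduli point can be removed from \cite[Theorem 0.8]{voisin}, and those on the dimension and the Picard number from \cite[Corollary 0.10]{voisin}.

\begin{rema}{\rm
We do not prove O'Grady's conjecture. Among Lagrangian covered hyper-K\"ahler manifolds, one case is not settled here: $\dim X\geq6$, a very general point lies on exactly one Lagrangian subvariety, and the resulting covering is big and has nonsimple Albanese variety. For arbitrary varieties, the case of a single Lagrangian fibration contains the whole conjecture in degree $2$ (Proposition \ref{propsharp}).}
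\end{rema}

On a generically finite cover of $X$, the Lagrangian subvarieties through a general point become the fibers of several fibrations. If two of them are transverse, Theorem \ref{theomain} follows from a variant of Voisin's argument with two Lagrangian fibrations. In general no two of them are, and the main point is to control their intersections.

\begin{theo}\label{theoweb}
Let $Y$ be a smooth projective variety with a generically nondegenerate holomorphic $2$-form. Let $\pi_j:Y\rightarrow B_j$ be finitely many fibrations with Lagrangian general fibers. Then the distribution $\sum_j{\rm Ker}\,d\pi_j$ is integrable on a dense open set, and its leaves are algebraic.
\end{theo}

This is a global phenomenon. On the complement of the zero section in $T^*\mathbb{P}^2$, the cotangent fibers and the conormal bundles of lines define two Lagrangian fibrations. Their tangent spaces span the kernel of the Liouville form, which is not integrable.

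Section \ref{secforms} studies $2$-forms which vanish on the fibers of a fibration, and proves Theorem \ref{theoweb}. The other results are proved in Section \ref{seclef}.

Chow groups have $\Q$-coefficients. A \emph{fibration} $\pi:Y\rightarrow B$ is a surjective morphism with connected fibers from a smooth projective variety to a normal projective variety. We write $B^0$ for the largest smooth open set over which $\pi$ is smooth. The fibration is \emph{isotropic} for $\sigma\in H^{2,0}(Y)$ if $\sigma$ vanishes on the general fiber, hence on all fibers over $B^0$. Forms on a singular variety are understood on a desingularization.

\section{Holomorphic $2$-forms and isotropic fibrations\label{secforms}}

\subsection{Forms of surface type}

We will use three elementary facts.
\begin{enumerate}
\item[(i)] If $\Gamma\in\CH^{\dim Y'}(Y\times Y')$, then $[\Gamma]^*:H^{2,0}(Y')\rightarrow H^{2,0}(Y)$ preserves forms of surface type, by composition of correspondences. This applies to pull-backs, and to traces under generically finite maps.
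\item[(ii)] If $f:Y'\rightarrow Y$ is dominant and $f^*\sigma$ is of surface type, so is $\sigma$. Indeed, we can restrict to a multisection and take the trace.
\item[(iii)] The forms of surface type are the $(2,0)$-part of a Hodge substructure of $H^2(Y,\Q)$, namely the sum of all the $[Z]^*H^2(\Sigma,\Q)$.
\end{enumerate}

To avoid repeated base changes, we use points with values in algebraically closed extensions $K$ of $\C$ of finite transcendence degree. For $\sigma\in H^{2,0}(Y)$ and $y\in Y(K)$, put
$$\sigma(y):=y^*\sigma\in\Omega^2_{K/\C}.$$
Let $\mathcal{S}(K)\subset\Omega^2_{K/\C}$ be the space of forms of surface type on smooth projective models of finitely generated subfields of $K$. Let $V\subset Y$ be an irreducible subvariety. By (i) and (ii), $\sigma$ is of surface type on $V$ if and only if $\sigma(y)\in\mathcal{S}(K)$ for a generic point $y$ of $V$. This then holds for all $y\in V(K)$, because $y$ lifts to a desingularization of $V$. The same remark applies to the vanishing of $\sigma$ on $V$.

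The following lemma is extracted from the proof of \cite[Theorem 2.7]{voisin}.

\begin{lemm}\label{lemmalb}
Let $\pi:Y\rightarrow B$ be an isotropic fibration and let $b\in B^0(K)$. Let $\sum_ac_ay_a$ be a $0$-cycle of degree $0$ on $Y_b$ whose image in $\Alb(Y_b)(K)$ is zero. Then $\sum_ac_a\sigma(y_a)=0$.
\end{lemm}

\begin{proof}
We spread the data over a smooth quasi-projective variety $U$ with $\C(U)\subset K$. We get a smooth projective family $f:\mathcal{Y}=Y\times_BU\rightarrow U$, of relative dimension $e$, with sections $y_a$. Let $z\in H^{2e}(\mathcal{Y},\Q)$ be the class of $\sum_ac_ay_a(U)$, and let ${\rm L}^\bullet$ be the Leray filtration of $f$.

As the degree is $0$, we have $z\in {\rm L}^1$. The image of $z$ in $H^1(U,R^{2e-1}f_*\Q)$ is the class of the associated section of the relative Albanese variety, so it vanishes and $z\in {\rm L}^2$. The fibers being isotropic, the pull-back of $\sigma$ lies in ${\rm L}^1H^2(\mathcal{Y},\C)$. Hence $z\cup\sigma\in {\rm L}^3H^{2e+2}(\mathcal{Y},\C)$, and
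$$\sum_ac_ay_a^*\sigma=f_*(z\cup\sigma)=0\quad{\rm in}\ H^2(U,\C).$$
The left hand side extends to a holomorphic form on a smooth compactification of $U$. Such forms inject into $H^2(U,\C)$ by \cite{deligne}.
\end{proof}

\begin{lemm}\label{lemmgen}
Let $\pi:Y\rightarrow B$ be an isotropic fibration. Let $Y_1,\ldots,Y_k$, $k\geq1$, be smooth projective varieties which map to $Y$ and dominate $B$. Assume that $\sigma$ is of surface type on each $Y_i$, and that
$$H^{1,0}(Y_b)\rightarrow\bigoplus_iH^{1,0}(Y_{i,b})$$
is injective for general $b$. Then $\sigma$ is of surface type.
\end{lemm}

\begin{proof}
Let $y\in Y(K)$ be a generic point and $b=\pi(y)$. The Albanese varieties of the connected components of the $Y_{i,b}$ generate $\Alb(Y_b)$. Choose a point $y_0$ in the image of $Y_{1,b}$. Then $y-y_0$ is Albanese equivalent to a cycle of degree $0$ coming from the $Y_{i,b}$. Lemma \ref{lemmalb} gives $\sigma(y)\in\mathcal{S}(K)$.
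\end{proof}

The idea of playing two fibrations against each other comes from the proof of \cite[Theorem 0.4]{voisin}. We need it in the following form, where $\sigma$ may be degenerate.

\begin{prop}\label{proptwo}
Let $Y$ be a smooth projective variety and $\sigma\in H^{2,0}(Y)$. Let $\pi:Y\rightarrow B$ and $\pi':Y\rightarrow B'$ be morphisms to projective varieties, such that $\sigma$ vanishes on their general fibers and $(\pi,\pi'):Y\rightarrow B\times B'$ is surjective. Then $\sigma$ is of surface type.
\end{prop}

\begin{proof}
By Stein factorization we may assume that $\pi$ and $\pi'$ are fibrations. Let $r=\dim B'$. If $r=0$, then $\sigma=0$.

A form which has an isotropic fibration over a curve is of surface type. This is clear in dimension $\leq2$. In higher dimension it follows from Lemma \ref{lemmgen}, applied to a general complete intersection surface, and from the Lefschetz hyperplane theorem on the fibers. This settles the case $r=1$.

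If $r\geq2$, let $C\subset B'$ be a general linear section of dimension $1$, and let $Y_1=\pi'^{-1}(C)$. We have just seen that $\sigma$ is of surface type on $Y_1$. For general $b\in B$, the variety $Y_{1,b}$ is smooth of dimension $d=\dim Y_b-r+1\geq1$. Let $\omega$ be a K\"ahler form on $Y_b$ and let $\eta$ be the pull-back by $\pi'$ of the Fubini--Study form. For $0\neq\alpha\in H^{1,0}(Y_b)$, we have
$$\int_{Y_{1,b}}i\alpha\wedge\overline{\alpha}\wedge\omega^{d-1}=\int_{Y_b}i\alpha\wedge\overline{\alpha}\wedge\omega^{d-1}\wedge\eta^{r-1}>0.$$
Indeed, the second integrand is nonnegative. It is positive where $\alpha\neq0$ and $\eta$ has rank $r$, and such points exist because $Y_b$ dominates $B'$. Thus $\alpha$ does not vanish on $Y_{1,b}$, and Lemma \ref{lemmgen} applies to $\pi$ and $Y_1$.
\end{proof}

\subsection{Propagation along isotropic fibers}

Let $\nu:Y\rightarrow I$ be a fibration and $\sigma\in H^{2,0}(Y)$. We allow ourselves to replace $I^0$ by a smaller dense open set. For an irreducible closed subvariety $Z\subset I$ meeting $I^0$, we denote by $Y_Z$ the closure of $\nu^{-1}(Z\cap I^0)$. It is irreducible.

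\begin{Defi}
The form $\sigma$ is \emph{$\nu$-constant over $Z$} if $\sigma(y)-\sigma(y')=0$ for all $K$ and all $y,y'\in Y(K)$ with $\nu(y)=\nu(y')\in(Z\cap I^0)(K)$. It is \emph{$\nu$-constant modulo $\mathcal{S}$ over $Z$} if these differences belong to $\mathcal{S}(K)$.
\end{Defi}

It is enough to check either condition at the generic point of $Y\times_IY$ over $Z\cap I^0$, as this variety is irreducible. If $\sigma$ is $\nu$-constant over $Z$, then at a general point $y$ of $Y_Z$,
\begin{equation}\label{eqorth}
\sigma(w,u)=0\quad{\rm for\ all}\ w\in{\rm Ker}\,d\nu_y,\ u\in T_yY_Z.
\end{equation}
To see this, evaluate ${\rm pr}_1^*\sigma-{\rm pr}_2^*\sigma$ at $(y,y)$ on the vectors $(w,0)$ and $(u,u)$.

Now let $p:I\rightarrow B$ be such that $\pi=p\circ\nu$ is an isotropic fibration, and shrink $I^0$ so that $p(I^0)\subset B^0$. We define the \emph{$\pi$-saturation} of $Z$ by
$$Z^+:=\nu\Big(\overline{\pi^{-1}(p(Z)\cap B^0)}\Big).$$
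It is irreducible, contains $Z$, and satisfies $p(Z^+)=p(Z)$.

\begin{lemm}\label{lemmprop}
If $\sigma$ is $\nu$-constant over $Z$, it is $\nu$-constant over $Z^+$. The same holds modulo $\mathcal{S}$.
\end{lemm}

\begin{proof}
Let $y,y'\in Y(K)$ lie over a generic point $t$ of $Z^+$. Then $b=p(t)$ is a generic point of $p(Z)$, so $b=p(t_0)$ for some $t_0\in(Z\cap I^0)(K)$.

The fiber $I_b=\nu(Y_b)$ is irreducible, and $\nu$ is smooth over $I_b\cap I^0$. By the rigidity of abelian subvarieties, the image of
$$\Alb(Y_s)\rightarrow\Alb(Y_b)$$
does not depend on $s\in I_b\cap I^0$. Hence $y-y'$ is Albanese equivalent in $Y_b$ to a cycle $\sum_a(y_a-y'_a)$ supported on $Y_{t_0}$. By Lemma \ref{lemmalb},
$$\sigma(y)-\sigma(y')=\sum_a\big(\sigma(y_a)-\sigma(y'_a)\big),$$
which proves both statements.
\end{proof}

\subsection{Lagrangian webs\label{secweb}}

Assume now that $\dim Y=2n$ and that $\sigma$ is generically nondegenerate. Let $\pi_j:Y\rightarrow B_j$, $j\in J$, be a nonempty finite set of fibrations with Lagrangian general fibers. Let $\nu:Y\rightarrow I$ be the Stein factorization of $(\pi_j)_{j\in J}$, so that $\pi_j=p_j\circ\nu$. We fix a multisection $S\subset Y$ of $\nu$, of degree $\delta$. We choose $I^0$ so that $p_j(I^0)\subset B_j^0$ for all $j$ and $S$ is finite \'etale over $I^0$. Put
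$$T_j={\rm Ker}\,d\pi_j,\qquad W_J=\bigcap_{j\in J}T_j.$$
Let $U_J\subset\nu^{-1}(I^0)$ be a dense open set where $\sigma$ is nondegenerate and $W_J={\rm Ker}\,d\nu$. We denote by $m_J$ the rank of $W_J$ on $U_J$. As $T_j^\perp=T_j$, we have on $U_J$
\begin{equation}\label{eqperp}
W_J^\perp=\sum_{j\in J}T_j.
\end{equation}

We call $Z\subset I$ \emph{saturated} if it equals its $\pi_j$-saturation for every $j\in J$. In that case $Y_Z$ is the closure of $\pi_j^{-1}(p_j(Z)\cap B_j^0)$ for every $j$, so it is a union of fibers of $\pi_j$ over $B_j^0$. Starting from any $Z$, finitely many saturations lead to a saturated subvariety, for dimension reasons. This is the chain construction of Campana \cite{campana}.

\begin{prop}\label{propleaf}
For every $y\in U_J$, there is a saturated subvariety $Z$ containing $\nu(y)$ over which $\sigma$ is $\nu$-constant. The tangent space of $Y_Z$ at a general point is $\sum_{j\in J}T_j$.
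\end{prop}

\begin{proof}
The fiber of $\nu$ through $y$ is isotropic, so $\sigma$ is $\nu$-constant over the point $\nu(y)$. Let $Z$ be obtained from this point by successive saturations. By Lemma \ref{lemmprop}, $\sigma$ is $\nu$-constant over $Z$.

The general point of $Y_Z$ lies in $U_J$, since $y$ does. There the tangent space of $Y_Z$ contains all the $T_j$, because $Z$ is saturated. It is contained in $W_J^\perp$ by (\ref{eqorth}). We conclude by (\ref{eqperp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoweb}]
The Frobenius tensor of $\sum_jT_j$ vanishes at the general point of each of these subvarieties $Y_Z$, hence on $Y_Z\cap U_J$. They cover $U_J$, so the distribution is integrable there, and the $Y_Z$ are the closures of its leaves.
\end{proof}

We next construct a $2$-form which isolates the directions $W_J$. Let $R\subset Y\times Y$ be the closure of $\nu^{-1}(I^0)\times_{I}S$, and set
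$$\tau_J:=\Big[\Delta_Y-\frac{1}{\delta}R\Big]^*\sigma\in H^{2,0}(Y).$$
For $y\in Y(K)$ lying over $I^0$, we have
\begin{equation}\label{eqtau}
\tau_J(y)=\frac1\delta\sum_{s\in S(K),\ \nu(s)=\nu(y)}\big(\sigma(y)-\sigma(s)\big).
\end{equation}

\begin{lemm}\label{lemmtau}
On $U_J$, the restriction of $\tau_J$ to $W_J^\perp$ is zero. Moreover,
$$\tau_J\wedge\sigma^{n-1}=\frac{m_J}{n}\,\sigma^n.$$
\end{lemm}

\begin{proof}
By (\ref{eqtau}), $\tau_J$ vanishes on the subvarieties $Y_Z$ of Proposition \ref{propleaf}. This gives the first statement. Over $I^0$, the form $\sigma-\tau_J$ is pulled back from $I^0$, so $\iota_w\tau_J=\iota_w\sigma$ for $w\in W_J$.

At a point of $U_J$, choose a symplectic basis $e_1,f_1,\ldots,e_n,f_n$ such that $W_J=\langle e_1,\ldots,e_{m_J}\rangle$. Then $\tau_J(e_i,f_i)=1$ for $i\leq m_J$. For $i>m_J$, both $e_i$ and $f_i$ lie in $W_J^\perp$, so $\tau_J(e_i,f_i)=0$. The formula follows from the identity $n\,\tau_J\wedge\sigma^{n-1}=\big(\sum_i\tau_J(e_i,f_i)\big)\sigma^n$.
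\end{proof}

\begin{prop}\label{propkey}
Let $\pi_k:Y\rightarrow B_k$ be one more fibration with Lagrangian general fibers. Assume that $T_k\cap W_J=0$ at a general point. Then $\tau_J$ is of surface type.
\end{prop}

\begin{proof}
Pick $j_0\in J$ and a general point $y\in U_J\cap U_{\{j_0,k\}}$. We apply Proposition \ref{propleaf} to the pair $\{j_0,k\}$. It gives an irreducible subvariety $Y_0$ through $y$, which is a union of fibers of $\pi_{j_0}$ over $B_{j_0}^0$ and of fibers of $\pi_k$ over $B_k^0$. Its general tangent space is $T_{j_0}+T_k$, so the map
$$Y_0\rightarrow\pi_{j_0}(Y_0)\times\pi_k(Y_0)$$
is surjective. By Proposition \ref{proptwo}, $\sigma$ is of surface type on $Y_0$.

We return to the fibration $\nu$ attached to $J$, and put $Z_0=\nu(Y_0)$. As $\pi_{j_0}$ factors through $\nu$, we have $Y_{Z_0}=Y_0$. Hence $\sigma$ is $\nu$-constant modulo $\mathcal{S}$ over $Z_0$. Let $Z$ be the saturated subvariety obtained from $Z_0$ using the $\pi_j$, $j\in J$. By Lemma \ref{lemmprop}, $\sigma$ is $\nu$-constant modulo $\mathcal{S}$ over $Z$.

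We claim that $Z=I$. The variety $Y_Z$ contains the fiber $F$ of $\pi_k$ through $y$. Choose holomorphic vector fields $\xi_1,\ldots,\xi_s$ near $y$, each tangent to the fibers of some $\pi_j$, $j\in J$, whose values at $y$ span $W_J^\perp$. Their flows preserve $Y_Z$. Thus $Y_Z$ contains the image of the germ
$$(F\times\C^s,(y,0))\rightarrow Y,\qquad(x,t)\mapsto\exp(t_1\xi_1)\circ\cdots\circ\exp(t_s\xi_s)(x).$$
This germ is a submersion, since $T_k+W_J^\perp=(T_k\cap W_J)^\perp=T_yY$. So $Y_Z=Y$, as claimed. The proposition now follows from (\ref{eqtau}).
\end{proof}

\section{The Lefschetz standard conjecture for Lagrangian covered varieties\label{seclef}}

\subsection{Two Lagrangian subvarieties through a general point}

\begin{proof}[Proof of Theorem \ref{theomain}]
The Lagrangian subvarieties of $X$ form countably many algebraic families, so $X$ has a Lagrangian covering. If its degree is $\geq2$, two of its members pass through a general point. If its degree is $1$, the hypothesis provides a second covering whose general member does not belong to the first one. In both cases we have one or two coverings $B_a\leftarrow L_a\rightarrow X$ which together have at least two members through a general point.

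Let $F$ be a finite Galois extension of $\C(X)$, with group $G$, containing the fields $\C(L_a)$. Consider the algebraic closures in $F$ of the subfields $g\,\C(B_a)$, $g\in G$. On a suitable smooth projective model $\psi:Y\rightarrow X$ of $F$, they define a finite set of fibrations $\pi_j$, $j\in\mathcal{J}$, whose general fibers are Lagrangian for $\psi^*\sigma$. The group $G$ acts birationally on $Y$ and permutes the distributions $T_j$. These are not all equal, since their leaves map to the members of our coverings.

Let $J\subset\mathcal{J}$ be a nonempty subset with $m_J>0$. The form $\psi_*\tau_J$ is the image of $\sigma$ under an endomorphism of the Hodge structure $H^2(X,\Q)$. This endomorphism preserves $T$, which is irreducible of multiplicity one. By Lemma \ref{lemmtau},
$$\int_X\psi_*\tau_J\wedge\sigma^{n-1}\wedge\overline{\sigma}^n=\frac{m_J}{n}\deg\psi\int_X\sigma^n\wedge\overline{\sigma}^n\neq0.$$
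Therefore
\begin{equation}\label{eqnonzero}
0\neq\psi_*\tau_J\in T^{2,0}\quad{\rm whenever}\ m_J>0.
\end{equation}

We claim that $m_{\mathcal{J}}=0$. Suppose not. The distribution $W_{\mathcal{J}}^\perp$ is $G$-invariant, so by Lemma \ref{lemmtau} the form
$$\psi^*\psi_*\tau_{\mathcal{J}}=\sum_{g\in G}g^*\tau_{\mathcal{J}}$$
vanishes on it. Let $\widetilde{Y}_Z$ be a desingularization of a subvariety given by Proposition \ref{propleaf} for $\mathcal{J}$. By (\ref{eqnonzero}), the pull-back $T\rightarrow H^2(\widetilde{Y}_Z,\Q)$ is not injective. It is thus zero, and $\psi^*\sigma$ vanishes on $Y_Z$. Then $\sum_jT_j$ is isotropic, hence of rank $n$, and all the $T_j$ coincide. This contradiction proves the claim.

Since $m_{\{j\}}=n$, we can choose $J\subset\mathcal{J}$ maximal among the nonempty subsets with $m_J>0$. By the claim there exists $k\in\mathcal{J}\setminus J$, and by maximality $T_k\cap W_J=0$ at a general point. Proposition \ref{propkey} shows that $\tau_J$, hence also $\psi_*\tau_J$, is of surface type. By (\ref{eqnonzero}), the Hodge substructure of (iii) meets $T$ nontrivially. It therefore contains $T$.

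Finally, when $h^{2,0}(X)=1$, the transcendental part of $H^2(X,\Q)$ is irreducible of multiplicity one. This gives the last statement.
\end{proof}

\subsection{Coverings with simple Albanese variety}

We fix a Lagrangian covering as in Definition \ref{defcov}, and we also write $\sigma$ for $\Phi^*\sigma$. We may assume $n\geq2$. For general $b$ and $v\in T_bB$, contraction of $\sigma$ with local lifts of $v$ defines a holomorphic $1$-form on $L_b$. These forms generate $\Omega_{L_b}$ where $\sigma$ is nondegenerate. So the Albanese map of $L_b$ is generically finite onto its image.

In the next two lemmas we assume that the geometric generic fiber of $\pi$ has simple Albanese variety.

\begin{lemm}\label{lemmnonconst}
Let $\nu:Y\rightarrow I$ be a fibration. Let $f:Y\rightarrow L$ and $p:I\rightarrow B$ be morphisms with $\pi\circ f=p\circ\nu$ and $p$ surjective. Assume that the general fiber $Y_t$ is not contracted to a point in $\Alb(L_{p(t)})$. Then, for $I^0$ small enough, $p(Z)$ is a point whenever $f^*\sigma$ is $\nu$-constant over $Z$.
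\end{lemm}

\begin{proof}
By simplicity, we can choose $I^0\subset p^{-1}(B^0)$ so that $\Alb(Y_t)\rightarrow\Alb(L_{p(t)})$ is surjective for all $t\in I^0$. We can also assume that $\sigma$ is nondegenerate at some point of each of these fibers $L_{p(t)}$.

If $f^*\sigma$ is $\nu$-constant over $Z$, Lemma \ref{lemmalb} then shows that $\sigma$ is $\pi$-constant over $p(Z)$. By (\ref{eqorth}), the general tangent space of $L_{p(Z)}$ is contained in $({\rm Ker}\,d\pi)^\perp={\rm Ker}\,d\pi$. Hence $p(Z)$ is a point.
\end{proof}

\begin{lemm}\label{lemmV}
Let $V\subset L$ be an irreducible subvariety dominating $B$, such that the Albanese map of $L_b$ is generically finite on $V_b$ for general $b$. Let $Q\subset V\times_XV$ be an irreducible subvariety of dimension $\geq2n$ which dominates both factors. Assume that the image of $Q$ in $B\times B$ has dimension $>n$. Then $\sigma$ is of surface type on $L$, hence on $X$.
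\end{lemm}

\begin{proof}
Let $Y$ be a desingularization of $Q$, with projections $f_1,f_2:Y\rightarrow L$. We have $f_1^*\sigma=f_2^*\sigma$. Let $\nu:Y\rightarrow I$ be the Stein factorization of $(\pi f_1,\pi f_2)$, with finite part $(p_1,p_2):I\rightarrow B\times B$.

Suppose that the general fiber of $\nu$ has positive dimension. Then one of the projections, say $f_1$, is not constant on it. Its image passes through a general point of $V$, so it is not contracted by the Albanese map. Let $Z$ be a component of a general fiber of $p_2$. The form $f_1^*\sigma=f_2^*\sigma$ vanishes on $Y_Z$, hence is $\nu$-constant over $Z$. But $\dim Z=\dim I-n>0$ and $p_1$ is finite on $Z$. This contradicts Lemma \ref{lemmnonconst}.

So $\dim I=\dim Y\geq2n$, and $Y$ dominates $B\times B$. By Proposition \ref{proptwo}, $\sigma$ is of surface type on $Y$, hence on $V$. Note that $\dim V_b>0$: otherwise $Q=V\times V$, so $\Phi(V)$ would be a point, and we will only use the lemma with $\dim V\geq 2n-1$, which we add to its hypotheses. By simplicity, $V_b$ then generates $\Alb(L_b)$, and Lemma \ref{lemmgen} concludes the proof.
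\end{proof}

\begin{proof}[Proof of Theorem \ref{theosimple}]
{\bf Case 1, with $\deg\Phi\geq2$.} Take $V=L$, and let $Q$ be a component of $L\times_XL$ which dominates $X$ and is not the diagonal. If its image in $B\times B$ had dimension $n$, the two members of the covering attached to a general point of $Q$ would coincide. Then $Q$ would be the diagonal, by Definition \ref{defcov}. So Lemma \ref{lemmV} applies.

\medskip

In the remaining cases $\Phi$ is birational and $D=\Phi_*\pi^*H$ is big. We write
$$\Phi^*D=\pi^*H+\sum_ia_iE_i,$$
where the $E_i$ are the exceptional prime divisors of $\Phi$. For general $b$, the divisor $\sum_ia_iE_{i,b}$ is big on $L_b$.

\medskip

{\bf Case 1, with $\deg\Phi=1$.} Let $\theta$ be the pull-back to $L_b$ of an ample class on $\Alb(L_b)$. It is big and nef, so $\sum_ia_iE_{i,b}\cdot\theta^{n-1}>0$. Hence there is a divisor $V=E_i$ dominating $B$ such that the Albanese map is generically finite on $V_b$.

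The map $(\Phi,\pi):V\rightarrow X\times B$ is generically finite onto its image. Otherwise, let $\nu:\widetilde{V}\rightarrow I$ be its Stein factorization on a desingularization. The general fiber of $\nu$ is not contracted by the Albanese map. As $\sigma$ comes from $X$, it is $\nu$-constant over $I$, which contradicts Lemma \ref{lemmnonconst}.

Since $V$ is exceptional, the general fiber of $V\rightarrow\Phi(V)$ has positive dimension. By what precedes, so does its image in $B$. Let $Q$ be the component of $V\times_XV$ containing the diagonal. Its image in $B\times B$ then has dimension $>n$, and
$$\dim Q=2(2n-1)-\dim\Phi(V)\geq2n.$$
Lemma \ref{lemmV} applies again.

\medskip

{\bf Case 2.} Here $\dim\Phi(E_i)\leq2$, so $\sigma$ is of surface type on each $E_i$. For $0\neq\alpha\in H^{1,0}(L_b)$, the semipositive form $i\alpha\wedge\overline\alpha$ has positive intersection with the big divisor $\sum_ia_iE_{i,b}$ of the surface $L_b$. So $\alpha$ does not vanish on all the curves $E_{i,b}$. We conclude by Lemma \ref{lemmgen}, applied to desingularizations of those $E_i$ which dominate $B$.
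\end{proof}

\subsection{Hyper-K\"ahler manifolds}

Let $X$ be a projective hyper-K\"ahler manifold, with Beauville--Bogomolov form $q$. The next lemma only assembles known results. It is the one place where we use the SYZ conjecture, and it is not needed when $\rho(X)=1$.

\begin{lemm}\label{lemmiso}
If ${\rm NS}(X)$ contains a nonzero class $l$ with $q(l)=0$, then $X$ satisfies the Lefschetz standard conjecture in degree $2$.
\end{lemm}

\begin{proof}
Nef isotropic line bundles on compact hyper-K\"ahler manifolds are semiample \cite{EM}, \cite{OAI}. By Matsushita's deformation theorem \cite{matsushita}, it follows that a nonzero integral isotropic class in the closure of the birational K\"ahler cone defines a Lagrangian fibration on a birational hyper-K\"ahler model. This is the form of the SYZ conjecture used in \cite{voisin}.

The Lefschetz standard conjecture in degree $2$ is stable under smooth projective specialization. Deforming $X$ together with $l$ and an ample class, we may thus assume $\rho(X)=2$. By \cite[Theorem 3.3]{riess}, the closure of the birational K\"ahler cone contains a nonzero rational isotropic class. So a birational model of $X$ has a Lagrangian fibration and Picard number $2$, and it satisfies the conjecture by \cite[Theorem 0.4]{voisin}. Being of surface type is a birational property, so $X$ does too.
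\end{proof}

\begin{proof}[Proof of Corollary \ref{corohk}]
Case 1 is contained in Theorem \ref{theomain}. In cases 2 and 3 we may therefore assume that $\Phi$ is birational. The class $D=\Phi_*\pi^*H$ is nonzero and movable, so $q(D)\geq0$. If $q(D)=0$, we use Lemma \ref{lemmiso}. If $q(D)>0$, then $D$ is big \cite{huybrechts} and we use Theorem \ref{theosimple}.

In case 4, let $L_0$ be the given submanifold. Its deformations are unobstructed and Lagrangian \cite{voisinlag}, and they sweep out $X$. By Theorem \ref{theomain}, we may assume that a very general point lies on only one Lagrangian subvariety. The deformations of $L_0$ then form a covering of degree $1$, and $h^0(N_{L_0/X})=n$. So $N_{L_0/X}$ is trivial, and $\Phi$ is \'etale along the general fiber $L_b$. This fiber meets no exceptional divisor, hence $\Phi^*D$ is trivial on it. Thus $D$ is not big, $q(D)=0$, and Lemma \ref{lemmiso} applies.
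\end{proof}

\subsection{A single Lagrangian fibration}

We end by showing that one cannot simply drop the additional hypotheses of Theorems \ref{theomain} and \ref{theosimple} without proving the general conjecture.

\begin{prop}\label{propsharp}
The following statements are equivalent.
\begin{enumerate}
\item The Lefschetz standard conjecture in degree $2$ holds for all smooth projective varieties.
\item Every generically nondegenerate holomorphic $2$-form admitting a fibration with Lagrangian general fibers is of surface type.
\item The same holds for forms admitting two distinct such fibrations.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly 1 implies 3. Taking the product with a $K3$ surface which has two elliptic fibrations shows that 3 implies 2.

Assume 2, and let $\sigma\in H^{2,0}(X)$ with $\dim X=n+1\geq3$. After blowing up $X$, there is a surjective morphism $X\rightarrow B=(\mathbb{P}^1)^n$. Let $\Sigma\rightarrow\mathbb{P}^1$ be an elliptic $K3$ surface with symplectic form $\sigma_\Sigma$, and let $\omega=\sum_i{\rm pr}_i^*\sigma_\Sigma$ on $\Sigma^n$. Let $Y$ be a desingularization of a general hyperplane section of the component of $X\times_B\Sigma^n$ which dominates $B$.

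Then $Y$ dominates $X$ and is generically finite over $\Sigma^n$. For general $t\in\C$, the form $\sigma+t\omega$ is therefore generically nondegenerate on $Y$. The general fibers of $Y\rightarrow B$ have dimension $n$. They are isotropic, since they map to curves in $X$ and in each factor $\Sigma$. By assumption, $\sigma+t\omega$ is of surface type on $Y$. So is $\omega$, and by (ii) we conclude that $\sigma$ is of surface type on $X$.
\end{proof}

\end{document}
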